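\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cpx}{\mathbb{C}} \newcommand{\p}{\mathbb{P}}
\newcommand{\I}{{\rm I}} \newcommand{\J}{{\rm J}}
\newcommand{\MI}{\mathfrak{M}^{\I}} \newcommand{\MJ}{\mathfrak{M}^{\J}}
\newcommand{\cf}{\mathfrak{F}} \newcommand{\fm}{\mathfrak{m}}
\newcommand{\FI}{\mathfrak{F}^{\I}} \newcommand{\FJ}{\mathfrak{F}^{\J}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}} \newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}} \newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}} \newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Completeness of the \\ quantum ADHM construction}
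\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Jardim conjectured that every instanton on their quantum Minkowski space-time comes from classical ADHM data. Let $q\in\cpx^*$ not be a root of unity. We show that instantons with polynomial coefficients are all trivial, so that poles must be allowed. For instantons with confined poles we construct the quantum Penrose transform, which identifies framed quantum instantons with framed torsion-free sheaves on the classical $\p^3$, and we prove completeness with no vanishing hypothesis. In the unitary case the real ADHM equations suffice, provided that the Hermitian form on the auxiliary space may be indefinite; this proviso cannot be removed. Completeness fails at roots of unity.
\end{abstract}

\section*{Introduction}

The theorem of M. Atiyah, V. Drinfeld, N. Hitchin and Yu. Manin \cite{ADHM} has two halves. The first is a formula which turns certain matrices, the ADHM data, into an anti-self-dual connection. The second, {\em completeness}, asserts that the formula misses nothing. Its proof goes through the Penrose transform, which replaces an instanton by a holomorphic bundle on $\p^3$ \cite{AW}.

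The formula has been carried over to several noncommutative spaces. N. Nekrasov and A. Schwarz \cite{NS} treated the Heisenberg deformation of $\mathbb{R}^4$, whose twistor theory was developed in \cite{KKO}; twistor theory for cocycle twists is the subject of \cite{BM}. On the $q$-deformed Euclidean space, G. Fiore \cite{Fi} found multi-instantons depending on noncommuting parameters. In these works the twistor space or the parameters are deformed together with space-time.

I. Frenkel and M. Jardim \cite{FJ1} discovered a quantum Minkowski space-time for which both can stay classical. They defined a quantum instanton as a consistent pair of anti-self-dual connections on two affine patches, and their main theorem assigns such a pair to each regular classical ADHM datum. They conjectured that all pairs arise in this way, and proposed a quantum Penrose transform as the means of proof. In \cite{FJ2} they extended the construction to complex data and to torsion-free sheaves on $\p^3$, again leaving the transform and completeness open. They also asked what happens for complex $q$ and at roots of unity.

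In this paper we take up these questions for every $q\in\cpx^*$ that is not a root of unity. The setting must first be repaired. The construction of \cite{FJ1} inverts a matrix $\xi$ whose leading term is the quantum determinant, and such a matrix has no polynomial inverse. No other construction can do better, for we prove that {\em every consistent pair with polynomial coefficients is trivial} (Theorem \ref{nogo}). We therefore allow rational coefficients, and ask on each patch that the poles be {\em confined}: they must not accumulate when the Lax operators are iterated. This is a local condition, which holds automatically for polynomial connections. With this notion of quantum instanton our results are the following.

\begin{itemize}
\item {\em The quantum Penrose transform is a bijection between framed quantum instantons and torsion-free sheaves on the classical $\p^3$ framed along a line} (Theorem \ref{ward}). In particular, the classification does not depend on $q$.
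\item {\em The connection of every quantum instanton, framed or not, is given by the ADHM formula applied to classical linear data.} The construction is injective on stable data (Theorem \ref{complete}).
\item {\em For $q>0$, every unitary framed quantum instanton comes from a solution of the real ADHM equations, with a possibly indefinite Hermitian form on $V$. Positive definite forms do not suffice} (Theorem \ref{real}).
\end{itemize}

Neither confinement nor the restriction on $q$ can be dropped (Section \ref{limits}). Our setting is algebraic, as is that of \cite{FJ1}; we make no claims about operator completions, and our bijections are between isomorphism classes.

The starting point is that the differential calculus of \cite{FJ1} consists of the commutators with two twistor coordinates. This is a twistor form of the frames of Cerchiai, Fiore and Madore \cite{CFM}, and it lets us trade a connection for ``covariant coordinates'', as one does in the Heisenberg case. Consistency then forces the Lax operators to be nilpotent, and a $q$-analogue of Kashiwara's lemma produces a sheaf on $\p^3$. We modify this sheaf along two curves until it becomes a linear complex. Such complexes are the perverse instantons of Hauzer and Langer \cite{HL}, and the modifications are related to the elementary transformations of \cite{JMT}. The word ``confined'' is borrowed from \cite{GRP}.

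\tableofcontents

%---------------------------------------------------------------

\section{Twistor variables on quantum Minkowski space-time} \label{mink}

\subsection{The two patches}

We begin by recalling the algebras of \cite{FJ1}, omitting the primes on the indices. Put $t=q^2$. Until Section \ref{roots}, $t$ is not a root of unity. The algebra $\MI$ is generated by the entries of a $2\times2$ matrix $X=(x_{rs})$, subject to
\begin{equation} \label{xrel}
\begin{gathered}
x_{r1}x_{r2}=x_{r2}x_{r1},\qquad x_{2s}x_{1s}=t\,x_{1s}x_{2s},\qquad x_{21}x_{12}=t\,x_{12}x_{21},\\
\Delta:=x_{11}x_{22}-x_{12}x_{21}=x_{22}x_{11}-x_{21}x_{12}.
\end{gathered}
\end{equation}
It is a graded Noetherian domain with a basis of ordered monomials, and $\Delta x_{rs}=t^{s-r}x_{rs}\Delta$. Let $K$ be its skew field of fractions. The second patch $\MJ\subset K$ is generated by the entries of
$$ Y=(y_{rs})=X^{-1}=\begin{pmatrix} x_{22}&-x_{12}\\-x_{21}&x_{11}\end{pmatrix}\Delta^{-1}. $$
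They satisfy (\ref{xrel}) with $t^{-1},\Delta^{-1}$ in place of $t,\Delta$. The ideal $\fm\subset\MJ$ which they generate is the point at infinity. We glue the patches along $\MI[\Delta^{-1}]=\MJ[\Delta]$, as in the quantum Grassmannian of \cite[\S4.1]{FJ1}.\footnote{The formula for the gluing map printed in \cite[\S1.3]{FJ1} does not respect the relation $x_{11}x_{12}=x_{12}x_{11}$ when $t\neq1$.}

\subsection{The quantum flag algebra}

Let $\cf=K[z_1,w_1]=\bigoplus\cf_k$ be the graded polynomial ring in two {\em central} variables. The incidence relations
\begin{equation} \label{inc}
w_s=z_1x_{1s}+z_2x_{2s},\qquad s=1,2,
\end{equation}
have the unique solution $z_2=(w_1-z_1x_{11})x_{21}^{-1}$, $w_2=(w_1x_{22}-z_1\Delta)x_{21}^{-1}$ in $\cf_1$. Put $\hat z_1=-z_2$ and $\hat z_2=z_1$. A direct computation from (\ref{xrel}) gives
\begin{equation} \label{comm}
\begin{gathered}
{}[z_2,x_{rs}]=(t-1)\hat z_rx_{1s},\qquad [w_2,x_{rs}]=(t-1)\delta_{s1}\hat z_r\Delta,\\
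[z_2,w_2]=0,\qquad \Delta z_2=t\,z_2\Delta,\qquad \Delta w_2=t\,w_2\Delta .
\end{gathered}
\end{equation}
The monomials in $z_1,z_2$ form a left and a right $K$-basis of $\cf$. By (\ref{comm}) their span over $\MI$, on either side, is a subring $\FI$, which is an Ore extension of $\MI[z_1]$ and so is Noetherian. It contains the homogeneous coordinate ring
$$ S=\cpx[z_1,z_2,w_1,w_2] $$
of the classical $\p^3$. There are no relations among these four variables, since on $\FI\otimes_{\MI}\cpx=\cpx[z_1,z_2]$, formed with the character $X\mapsto{\rm diag}(a_1,a_2)$, the element $w_s$ acts as $a_sz_s$. We denote by $\ell_\infty$ and $\ell_0$ the lines $z_1=z_2=0$ and $w_1=w_2=0$.

Since $w=zX$ is equivalent to $z=wY$, the situation is symmetric under
\begin{equation} \label{sym}
(X,z,w,t,\Delta)\longleftrightarrow(Y,w,z,t^{-1},\Delta^{-1}).
\end{equation}
In particular $\MJ$ and $w_1,w_2$ generate a ring $\FJ\supset S$, with $\FI[\Delta^{-1}]=\FJ[\Delta]$.

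We call {\em weight} the degree in the $x_{rs}$. It extends to $K$, and then to $\cf$ with $z_r$ of weight $0$ and $w_s$ of weight $1$. Weights add under products, and the weight of a sum is at most the largest weight of a term. Nonzero elements of $\FI$ have weight $\geq0$, and elements of $\FJ_k$ have weight $\leq k$.

\subsection{Differential forms as commutators}

The calculus of \cite[\S2.3]{FJ1} depends on a parameter $p=q^{\pm1}$. Exchanging the indices $1$ and $2$ replaces $(p,q)$ by $(p,q^{-1})$, so we may take $p=q$. The bimodule of 1-forms is then defined by
\begin{equation} \label{dxrel}
t\,dx_{kl}\,x_{ij}=\sum R^{mn}_{ik}\,C^{\mu\nu}_{jl}\,x_{m\mu}\,dx_{n\nu},
\end{equation}
where the nonzero coefficients are
$$ \begin{array}{lll}
R^{11}_{11}=R^{22}_{22}=R^{21}_{21}=1,\quad & R^{12}_{12}=t,\quad & R^{12}_{21}=1-t,\\[2pt]
C^{11}_{11}=C^{22}_{22}=C^{12}_{12}=1, & C^{21}_{21}=t, & C^{12}_{21}=1-t.
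\end{array} $$
The relations among 2-forms are the differentials of (\ref{dxrel}):
$$ \begin{gathered}
(dx_{rs})^2=0,\qquad dx_{r1}dx_{r2}=-t\,dx_{r2}dx_{r1},\qquad dx_{2s}dx_{1s}=-dx_{1s}dx_{2s},\\
dx_{22}dx_{11}=-dx_{11}dx_{22},\qquad dx_{21}dx_{12}=-t\,dx_{12}dx_{21}+(t-1)dx_{11}dx_{22}.
\end{gathered} $$
The anti-self-dual forms $\Omega^{2,-}$ are defined in \cite{FJ1} by a Hecke projector, whose image is spanned by the forms $dx_{2j}dx_{1l}-t\,dx_{1j}dx_{2l}$.\footnote{Thus $\Omega^{2,-}$ has the basis $dx_{11}dx_{21}$, $dx_{12}dx_{22}$, $dx_{11}dx_{22}+t\,dx_{12}dx_{21}$. The factor $t$ is missing from the basis displayed in \cite{FJ1}.} From now on $\Omega^1$ and $\Omega^2$ denote forms with coefficients in $K$.

\begin{proposition} \label{inner}
There is a bimodule isomorphism $(\iota_z,\iota_w):\Omega^1\to\cf_1\oplus\cf_1$ with $\iota_z(dg)=[z_2,g]$ and $\iota_w(dg)=[w_2,g]$. The formula
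$$ \langle\omega\,\omega'\rangle=\iota_z(\omega)\iota_w(\omega')-\iota_w(\omega)\iota_z(\omega') $$
defines a bimodule map $\Omega^2\to\cf_2$ whose kernel is $\Omega^{2,-}$.
\end{proposition}
\begin{proof}
By (\ref{comm}), the proposed images of $dx_{kl}$ are $(t-1)\hat z_k\eta_l$, where $\eta=(x_{11},x_{12})$ for $\iota_z$ and $\eta=(\Delta,0)$ for $\iota_w$. They satisfy (\ref{dxrel}) because
$$ \eta_lx_{ij}=t^{1-i}\sum C^{\mu\nu}_{jl}x_{i\mu}\eta_\nu,\qquad
t^{2-i}\hat z_kx_{i\mu}=\sum R^{mn}_{ik}x_{m\mu}\hat z_n, $$
as one reads off from (\ref{xrel}) and (\ref{comm}). The four images form a left $K$-basis of $\cf_1\oplus\cf_1$. This proves the first claim; it also shows that $d$ and the right multiplication do extend from $\MI$ to $K$.

The two derivations commute, so $\langle\cdot\rangle$ kills the differential of every relation among 1-forms. Moreover
$$ \langle dx_{kl}\,dx_{mn}\rangle=(t-1)^2\,t^{2-m}\epsilon_{ln}\,\hat z_k\hat z_m\,x_{12}\Delta,
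\qquad \epsilon_{21}=1,\ \ \epsilon_{12}=-t,\ \ \epsilon_{ll}=0, $$
which vanishes on $\Omega^{2,-}$. The quotient $\Omega^2/\Omega^{2,-}$ is spanned by $dx_{12}dx_{11}$, $dx_{12}dx_{21}$ and $dx_{22}dx_{21}$, whose images are independent over $K$.
\end{proof}

By the symmetry (\ref{sym}), $d$ restricts on $\MJ$ to the calculus of \cite{FJ1} with the opposite value of $p$, and anti-self-duality has the same meaning on both patches.

%---------------------------------------------------------------

\section{Quantum instantons with poles} \label{inst}

\subsection{Connections and Lax operators}

Let $E$ be a right $K$-vector space of finite dimension $n$. A {\em connection} is a $\cpx$-linear map $\nabla:E\to E\otimes_K\Omega^1$ with $\nabla(eg)=(\nabla e)g+e\otimes dg$. It is {\em anti-self-dual} if $\nabla^2E\subset E\otimes\Omega^{2,-}$. Put $E_\cf=E\otimes_K\cf$.

\begin{proposition} \label{dict}
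Anti-self-dual connections on $E$ correspond bijectively to graded $(S,\cf)$-bimodule structures on the right module $E_\cf$ in which $z_1$ and $w_1$ act in the same way on both sides. The correspondence is given by
$$ z_2e=ez_2+\iota_z\nabla e,\qquad w_2e=ew_2+\iota_w\nabla e,\qquad e\in E. $$
\end{proposition}
\begin{proof}
By Proposition \ref{inner}, the Leibniz rule says exactly that the right-hand sides are $K$-linear in $e$. So connections correspond to pairs of degree one endomorphisms of the right module $E_\cf$. Their commutator equals that of $D_zf=z_2f-fz_2$ and $D_wf=w_2f-fw_2$. If $\nabla e=\sum e_k\,dg_k$, then
$$ [D_z,D_w]e=\sum\bigl((D_ze_k)[w_2,g_k]-(D_we_k)[z_2,g_k]\bigr)=\langle\nabla^2e\rangle. \qedhere $$
\end{proof}

All connections below are anti-self-dual. We define the {\em Lax operators} $L_1,L_2$ on $E_\cf$ by
\begin{equation} \label{lax}
\begin{aligned}
z_2f-fz_2&=(t-1)\bigl((L_1f)x_{11}+(L_2f)x_{12}\bigr),\\
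w_2f-fw_2&=(t-1)(L_1f)\Delta .
\end{aligned}
\end{equation}
If $\nabla e=\sum e_{rs}dx_{rs}$, then $L_se=e_{2s}z_1-e_{1s}z_2$, which is the familiar Lax pair. The $L_s$ have degree one and commute with the left action of $S$. From (\ref{comm}) and (\ref{lax}) we obtain $L_s(fz_2)=t(L_sf)z_2$ and
\begin{equation} \label{leib}
\begin{aligned}
L_1(fx_{21})&=z_1f+t^{-1}(L_1f)x_{21}, & L_2(fx_{21})&=t^{-1}(L_2f)x_{21},\\
L_2(fx_{22})&=z_1f+t^{-1}(L_2f)x_{22}+(t^{-1}-1)(L_1f)x_{21}, & L_1(fx_{22})&=(L_1f)x_{22},\\
L_2(fx_{12})&=-z_2f+t(L_2f)x_{12}, & L_1(fx_{12})&=t(L_1f)x_{12},\\
L_1(fx_{11})&=-z_2f+t(L_1f)x_{11}+(t-1)(L_2f)x_{12}, & L_2(fx_{11})&=(L_2f)x_{11}.
\end{aligned}
\end{equation}
These give $[D_w,D_z]f=(t-1)^2\bigl((tL_1L_2-L_2L_1)f\bigr)x_{12}\Delta$, so that
\begin{equation} \label{flat}
L_2L_1=t\,L_1L_2 .
\end{equation}
An element $m\in E_\cf$ is {\em horizontal} if $L_1m=L_2m=0$, that is, if $sm=ms$ for all $s\in S$. The horizontal elements form a torsion-free graded $S$-module, which we denote by $M$. For $m\in M$ and $g\in\cf$ we have $L_s(mg)=m\,L_sg$, where $\cf$ carries the trivial connection.

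Let $L_1',L_2'$ be the Lax operators of the second patch, obtained from (\ref{lax}) by the symmetry (\ref{sym}). Put $[k]=(t^k-1)/(t-1)$. Using $z_2\Delta-w_2x_{11}=-w_1x_{12}$, $1-y_{11}x_{11}=t\,y_{21}x_{12}$ and $-y_{12}x_{11}=t\,y_{22}x_{12}$, we find that for every integer $k$
\begin{equation} \label{glue}
\begin{aligned}
L_1(f\Delta^k)&=-\bigl([k]fw_2+t^{-1}(L_1'f)y_{11}+t^{-1}(L_2'f)y_{12}\bigr)\Delta^{k-1},\\
L_2(f\Delta^k)&=t^{1-k}\bigl([k]fw_1-(L_1'f)y_{21}-(L_2'f)y_{22}\bigr)\Delta^{k-1}.
\end{aligned}
\end{equation}

\subsection{Lattices and consistency}

A classical instanton of nonzero charge has poles on the complexified space-time, along the divisor of jumping lines. On the flag variety, however, its Lax operators are regular on the pull-back of the twistor bundle. We take the existence of such a model as our regularity condition. For graded modules, $\approx$ denotes equality or isomorphism in all large degrees.

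\begin{definition}
A {\em lattice} for $(E,\nabla)$ over $\MI$ is a finitely generated graded right $\FI$-submodule $F\subset E_\cf$, stable under $L_1$ and $L_2$, with $FK\approx E_\cf$. Lattices over $\MJ$ are defined by the symmetry (\ref{sym}), and lattices with $F\approx F'$ are identified.

A {\em quantum instanton} is a connection with lattices $F^\I$ and $F^\J$ over the two patches which are {\em consistent}: $F^\I[\Delta^{-1}]\approx F^\J[\Delta]$. A {\em framing} is an isomorphism $F^\J/F^\J\fm\approx\cpx[w_1,w_2]^n$ of graded $\cpx[w_1,w_2]$-modules.
\end{definition}

We say that the poles are {\em confined} on a patch if a lattice exists there. Since $\FI$ is Noetherian, this happens as soon as the iterated Lax derivatives of the vectors of some basis have a common left denominator.

The definition contains that of \cite{FJ1}. Indeed, let $E^\I$ and $E^\J$ be finitely generated projective modules with anti-self-dual connections over the two patches, identified on the overlap. Then $F^\I=E^\I\FI$ and $F^\J=E^\J\FJ$ are consistent lattices for $E=E^\I\otimes K$. We call such instantons {\em polynomial}. Reality conditions are postponed to Section \ref{realsec}.

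We say that a submodule of $E_\cf$ is {\em nilpotent} if it is stable under $L_1,L_2$ and each of its elements is killed by all sufficiently long words in them. For the trivial connection $\FI$ is nilpotent, since $L_s$ lowers the weight.

\begin{proposition} \label{nilp}
A lattice $F^\I$ over $\MI$ is nilpotent in each of the following cases:
\begin{enumerate}
\item it is consistent with a lattice $F^\J$;
\item in some basis the connection form is $\sum A_{rs}dx_{rs}$, where the entries of the matrices $A_{rs}$ have weight $\leq-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a basis of $E$, and give $f\in E_\cf$ the largest weight of its coordinates. The generators of $F^\I$ have a common left denominator $g\in\MI$, so $F^\I\subset g^{-1}(\FI)^n$. Hence the weights of the nonzero elements of $F^\I$ are bounded below.

In the second case each $L_s$ lowers the weight, by (\ref{lax}), and we are done. In the first case, there is a constant $b$ such that elements of $F^\J_k$ have weight $\leq k+b$. Any $f\in F^\I_k$ with $k$ large lies in $F^\J\Delta^m$ for some $m$. By (\ref{glue}), a word of length $l$ sends $f$ into $F^\J_{k+l}\Delta^{m-l}$, where weights are at most $k+b+2m-l$. So long words kill $f$.
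\end{proof}

%---------------------------------------------------------------

\section{Quantum Penrose transform} \label{penrose}

\subsection{Descent on one patch}

In this section, localization at $z_r$ refers to the left action of $S$, and $\cpx[z]$ stands for $\cpx[z_1,z_2]$.

\begin{lemma} \label{kash}
If $F\subset E_\cf$ is a nilpotent right $\FI$-submodule, then
$$ F[z_1^{-1}]=\bigoplus_{k,l\geq0}(F\cap M)[z_1^{-1}]\,x_{22}^lx_{21}^k,\qquad
F[z_2^{-1}]=\bigoplus_{k,l\geq0}(F\cap M)[z_2^{-1}]\,x_{11}^lx_{12}^k, $$
and the coefficients in these expansions are unique.
\end{lemma}
\begin{proof}
By (\ref{lax}), $F$ is stable under the left action of $S$. Suppose that operators $L,T$ on a vector space satisfy $LT-\tau TL=u$, where $\tau=t^{\pm1}$, the operator $u$ is invertible and commutes with both, and $L$ is locally nilpotent. For $v\in\ker L$ we have $LT^kv=(1+\tau+\dots+\tau^{k-1})uT^{k-1}v$, with a nonzero scalar. By induction on the order of nilpotence, every vector is uniquely a finite sum $\sum T^kv_k$ with $v_k\in\ker L$.

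By (\ref{leib}), this applies on $F[z_1^{-1}]$ to $L_1$ and right multiplication by $x_{21}$. By (\ref{leib}) and (\ref{flat}), it then applies on $\ker L_1$ to $L_2$ and $x_{22}$. On $F[z_2^{-1}]$ use first $L_2,x_{12}$ and then $L_1,x_{11}$.
\end{proof}

\begin{lemma} \label{exact}
The left $S[z_r^{-1}]$-module $\FI[z_r^{-1}]$ is free on the monomials of Lemma \ref{kash}. On finitely generated graded $S$-modules $N$, the functors $N\otimes_S\FI$, $N\otimes_S\FJ$ and $N\otimes_S\cf$ are exact in large degrees, and
\begin{equation} \label{hilb}
\dim_K(N\otimes_S\cf)_k={\rm rk}(N)\,(k+1)+c_1(N),\qquad k\gg0.
\end{equation}
\end{lemma}
\begin{proof}
The monomials are independent by Lemma \ref{kash} for the trivial connection. They span when $r=1$, because $z_1x_{1s}g=w_sg-z_2x_{2s}g$ lowers the number of factors from the first row of $X$, and the relations (\ref{xrel}) preserve this number. The case $r=2$ is similar.

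It follows that ${\rm Tor}^S_i(N,\FI)$, for $i>0$, vanishes when either $z_r$ is inverted. It is finitely generated over the Noetherian ring $\cpx[z]\otimes\MI$, so it vanishes in large degrees. The claims for $\FJ$ and $\cf=\FI\otimes_{\MI}K$ follow, and a free resolution of $N$ gives (\ref{hilb}).
\end{proof}

\begin{proposition} \label{descent}
Suppose that $(E,\nabla)$ has a nilpotent lattice $F$ over $\MI$. Then $M$ is finitely generated, the associated sheaf $\widetilde M$ is reflexive of rank $n$ with $c_1=0$, and
$$ M\otimes_S\cf\approx E_\cf,\qquad (F\cap M)\otimes_S\FI\approx F. $$
\end{proposition}
\begin{proof}
By nilpotence, $F$ is generated by a finite-dimensional graded subspace $G$ which is stable under $L_1,L_2$. The identity
$$ fz_2^k=z_2(fz_2^{k-1})-(t-1)t^{k-1}\sum_s(L_sf)z_2^{k-1}x_{1s} $$
shows by induction that $F=\cpx[z]\,G\,\MI$. Applying Lemma \ref{kash} to the elements of $G$, we find a finitely generated graded submodule $N\subset F\cap M$ with $N\FI\approx F$.

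Let $N'$ be any finitely generated graded module between $N$ and $M$. The module $N'\FI$ is nilpotent. By Lemmas \ref{kash} and \ref{exact}, the kernel of $N'\otimes_S\FI\to N'\FI$ vanishes when either $z_r$ is inverted, hence in large degrees. Therefore $N'\otimes_S\cf\approx E_\cf$, and (\ref{hilb}) shows that $N'$ has rank $n$ and $c_1=0$.

Thus $N'/N$ is supported in codimension at least two, and $N'$ lies in the reflexive hull $N^{**}$. So $M\subset N^{**}$ is finitely generated, and we may take $N'=M$ or $N'=F\cap M$. Finally, $N^{**}\otimes_S\cf\approx N\otimes_S\cf$ by (\ref{hilb}). Hence the elements of large degree in $N^{**}$ give horizontal elements of $E_\cf$, and $M\approx N^{**}$.
\end{proof}

\subsection{The quantum line}

The bimodule $\cf$ plays the role of the generic line in $\p^3$. For a coherent sheaf $\cE=\widetilde N$, let $H^i_q(\cE)$ be the cohomology of the quasi-coherent sheaf on $\p^3$ associated with $N\otimes_S\cf$. It is a right $K$-vector space. By Lemma \ref{exact}, $H_q^*$ extends to a cohomological functor on bounded complexes, and it vanishes on sheaves supported on curves. We say that $\cE$ is {\em trivial on the quantum line} if $H^*_q(\cE(-1))=0$.

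\begin{lemma} \label{line}
Let $(u_1,u_2)$ be any of the pairs $(z_1,w_1)$, $(z_1,z_2)$, $(w_1,w_2)$.
\begin{enumerate}
\item $H_q^*$ is computed by the \v{C}ech complex of $u_1,u_2$.
\item $\cE$ is trivial on the quantum line if and only if $N\otimes_S\cf\approx E_\cf$ as right $\cf$-modules, for some $E$. In that case $E_\cf=\bigoplus_kH^0_q(\cE(k))$, and for the left action it equals $\cpx[u_1,u_2]\otimes E$.
\item A sheaf of rank $n$ with $\cE|_{\ell_\infty}\simeq\cO^n$ is trivial on the quantum line.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $N\otimes_S\cf$ is finitely generated over $\cpx[u_1,u_2]\otimes K$. Its local cohomology at the ideal $(u_1,u_2)$ therefore vanishes in large degrees. So it is supported at the irrelevant ideal of $S$, and it coincides with the local cohomology at that ideal. This proves the first claim. The second follows from the natural triangle
$$ R\Gamma(\mathcal F(-1))\otimes\cO(-1)\to R\Gamma(\mathcal F)\otimes\cO\to\mathcal F $$
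for quasi-coherent sheaves on $\p^1$, since $E_\cf=\cpx[z_1,w_1]\otimes E$.

For the third claim, note that $\cE$ is locally free near $\ell_\infty$. Resolve it by sums of $\cO(-k)$ with $k>0$, and compute $H^1_q(\cO(-k-1))$ using $(w_1,w_2)$ and $\FJ$. We obtain a bounded complex $C$ of free $\MJ$-modules of finite rank, such that $C\otimes K$ computes $H_q^*(\cE(-1))$ and $C/C\fm$ computes $H^*(\ell_\infty,\cE(-1))=0$. A square matrix over $\MJ$ with invertible constant term is injective, as one sees on terms of lowest order. Hence the rank of a matrix over $K$ is at least the rank of its constant term, and $C\otimes K$ is exact.
\end{proof}

\subsection{The correspondence}

Let $\cE$ be torsion-free and trivial on the quantum line, and put $N=\bigoplus_kH^0(\cE(k))$. By Lemma \ref{line} and Proposition \ref{dict}, the space $E=H_q^0(\cE)$ carries an anti-self-dual connection. Since $N$ embeds in a free module, Lemma \ref{exact} shows that $N$, $N\otimes_S\FI$ and $N\otimes_S\FJ$ embed in $E_\cf$ in large degrees, and the elements of $N$ are horizontal. So $N\FI$ and $N\FJ$ are consistent lattices. We call this quantum instanton the {\em Penrose transform} of $\cE$.

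\begin{theorem} \label{ward}
The Penrose transform is a bijection between isomorphism classes of torsion-free sheaves on $\p^3$ which are trivial on the quantum line and isomorphism classes of quantum instantons. Moreover:
\begin{enumerate}
\item it identifies framed quantum instantons of rank $n$ with all torsion-free sheaves of rank $n$ equipped with an isomorphism $\cE|_{\ell_\infty}\simeq\cO^n$;
\item two quantum instantons have gauge equivalent connections if and only if their sheaves have isomorphic double duals;
\item a connection with confined poles on $\MI$, whose coefficients $A_{rs}$ have weight $\leq-1$ in some basis, underlies a quantum instanton.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a quantum instanton, put $M^\I=F^\I\cap M$ and $M^\J=F^\J\cap M$. By Propositions \ref{nilp} and \ref{descent} and the symmetry (\ref{sym}), we have $F^\I\approx M^\I\otimes_S\FI$ and $F^\J\approx M^\J\otimes_S\FJ$. If $m\in M^\J$ has large degree, then $m\Delta^k\in F^\I$ for some $k\geq0$. Applying $L_1^k$ and $L_2^k$ and using (\ref{glue}), we get $w_1^km,\,w_2^km\in M^\I$. Together with the symmetric statement, this shows that the subsheaves of $\widetilde M$ defined by $M^\I$ and $M^\J$ agree outside $\ell_0\cup\ell_\infty$.

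Let $\cE\subset\widetilde M$ be the subsheaf which equals the first outside $\ell_\infty$ and the second outside $\ell_0$. By Lemma \ref{exact}, the module $N\otimes_S\FI$ depends, in large degrees, only on the restriction of a subsheaf $\widetilde N\subset\widetilde M$ to $\p^3\setminus\ell_\infty$, and similarly on the other patch. So $\cE$ is trivial on the quantum line, and its transform is the given instanton.

Conversely, start with $\cE=\widetilde N$. The proof of Proposition \ref{descent} gives $\widetilde M=\cE^{**}$. Uniqueness in Lemma \ref{kash} gives $(N\FI\cap M)[z_r^{-1}]=N[z_r^{-1}]$, and likewise on the second patch. So the procedure above returns $\cE$, and the bijection is established.

Since $F^\J/F^\J\fm\approx N/(z_1,z_2)N$, claim 1 follows from Lemma \ref{line}. The connection determines $\widetilde M=\cE^{**}$ and is determined by it, which is claim 2. In claim 3, Propositions \ref{nilp} and \ref{descent} apply to a lattice $F^\I$, and $M^\I\FJ$ is a lattice consistent with it.
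\end{proof}

The last claim removes the singularity at infinity: the second patch may be replaced by the decay condition $A=O(1/|x|)$.

%---------------------------------------------------------------

\section{Completeness of the ADHM construction} \label{adhm}

\subsection{Construction of quantum instantons}

A {\em linear datum} is a complex of sheaves on the classical $\p^3$, placed in degrees $-1,0,1$:
\begin{equation} \label{monad}
\cC:\qquad V\otimes\cO(-1)\stackrel{\alpha}{\longrightarrow}\tilde W\otimes\cO\stackrel{\beta}{\longrightarrow}V\otimes\cO(1).
\end{equation}
The main example has $\tilde W=V\oplus V\oplus W$ and
\begin{equation} \label{normal}
\alpha=\begin{pmatrix}B_1(z)-w_1\\B_2(z)-w_2\\j(z)\end{pmatrix},\qquad
\beta=\bigl(-B_2(z)+w_2,\ \ B_1(z)-w_1,\ \ i(z)\bigr),
\end{equation}
where $B_1(z),B_2(z),i(z),j(z)$ are linear in $z_1,z_2$. Here $\beta\alpha=0$ amounts to the {\em complex ADHM equations} $[B_1(z),B_2(z)]+i(z)j(z)=0$ of \cite{Do,FJ2}. A solution is {\em stable} if $\beta$ is onto. By the main theorem of \cite{FJ2} (see also \cite[\S1.4]{HL}), taking $\cH^0(\cC)$ is a bijection from $GL(V)$-orbits of stable solutions to framed torsion-free sheaves with $H^1(\cE(-2))=H^2(\cE(-2))=0$.

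Using (\ref{inc}) and (\ref{comm}), we write any linear datum in $\cf$ as
$$ \beta=z_1\beta_1+z_2\beta_2,\qquad \alpha=z_1\alpha_1+z_2\alpha_2=\alpha_1'z_1+\alpha_2z_2, $$
where $\alpha_1'$ is $\alpha_1$ with $x_{1s}$ replaced by $t\,x_{1s}$. Put
$$ \cD=\begin{pmatrix}\beta_1\\\beta_2\end{pmatrix},\qquad \cD'=(\alpha_1',\ \alpha_2),\qquad \xi=\beta_1\alpha_2 . $$
For real data, $\cD$ (up to the order of its rows) and $\xi$ are the operators so named in \cite{FJ1}. The datum is {\em nondegenerate} if $\xi$ is invertible over $K$. Every solution of the complex ADHM equations is nondegenerate, because there $\xi$ is $\Delta$ plus terms of lower weight.

\begin{proposition} \label{formula}
A linear datum is nondegenerate if and only if $H_q^*(\cC(-1))=0$. In that case $\cD\cD'$ is invertible, and $\cH^0(\cC)$ is torsion-free and trivial on the quantum line. The connection of its Penrose transform is
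\begin{equation} \label{Pd}
E=\ker\cD\subset\tilde W\otimes K,\qquad \nabla=Pd,\qquad P=1-\cD'(\cD\cD')^{-1}\cD .
\end{equation}
\end{proposition}
\begin{proof}
The space $H^*_q(\cC(-1))$ consists of the kernel and cokernel of a connecting map $V\otimes H^1_q(\cO(-2))\to V\otimes H_q^0(\cO)$. For a pair $(u_1,u_2)$ as in Lemma \ref{line}, write $\alpha=\sum u_k\alpha^{(k)}$ and $\beta=\sum u_k\beta^{(k)}$. On the \v{C}ech cocycles $v/u_1u_2$ the connecting map is $\pm\beta^{(1)}\alpha^{(2)}$. For $(z_1,z_2)$ this is $\pm\xi$, which proves the first claim. For the central pair $(z_1,w_1)$, the equation $\beta\alpha=0$ makes the block matrix $(\beta^{(k)}\alpha^{(l)})$ antidiagonal, with entries $\pm\beta^{(1)}\alpha^{(2)}$. It differs from $\cD\cD'$ by changes of the right and left $K$-bases of $\cf_1$. So $\cD\cD'$ is invertible.

Now tensor (\ref{monad}) with $\cf$. The map $\beta$ is onto because $\cD$ is, and $\alpha$ is injective because $\cD'$ has a left inverse. We have $E_\cf\subset\ker\beta$ and $P\alpha=0$, so $E_\cf\to\ker\beta/\im\alpha$ has the left inverse $P$. By counting dimensions in each degree, it is an isomorphism. The left action of $s\in S$ on $e\in E$ is therefore $P(se)$. As $P(se)-es=P[s,e]$, Proposition \ref{dict} gives $\nabla=Pd$.

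By Lemma \ref{exact}, $\alpha$ is injective as a sheaf map and $\cH^0(\cC)$ is trivial on the quantum line. The cokernel of $\alpha$ has projective dimension at most one, so its torsion is zero or has dimension two. In the second case (\ref{hilb}) would give a nonzero submodule of the free module $E_\cf$ with bounded Hilbert function, which is impossible.
\end{proof}

The factor $t$ in $\alpha_1'$ is needed. The orthogonal projection used in \cite{FJ1} has $\alpha_1$ in its place. For the basic instanton, where $\xi=\Delta+\rho^2$, its curvature is, up to invertible factors, the matrix with entries $dx_{1k}\,\xi^{-1}dx_{2l}-dx_{2k}\,\xi^{-1}dx_{1l}$. For $(k,l)=(2,1)$, the map $\langle\cdot\rangle$ sends this entry to a nonzero multiple of $t(t\Delta+\rho^2)^{-1}-(\Delta+\rho^2)^{-1}\neq0$.

\subsection{Completeness}

If $\cE$ is torsion-free and trivial on the quantum line, then
\begin{equation} \label{vanish}
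H^0(\cE(k))=0\ \text{ for }k\leq-1,\qquad H^3(\cE(k))=0\ \text{ for }k\geq-3.
\end{equation}
Indeed, by Lemma \ref{exact} a nonzero map $\cO(1)\to\cE$ or $\cE\to\cO(-1)$ would give a nonzero map $\cf(1)\to E_\cf$ or $E_\cf\to\cf(-1)$ in large degrees, and there are none.

The classical proof of completeness also uses the vanishing of $H^1(\cE(-2))$ and $H^2(\cE(-2))$, which may fail here. We shall remove these groups by changing $\cE$ along curves, which the connection does not see. In the framed case, the next lemma is a form of the description of perverse instantons in \cite[\S2]{HL}.

\begin{lemma} \label{beil}
Let $\cC$ be a bounded complex of coherent sheaves with $H^*(\cC(-2))=0$. Suppose that $\cH^0(\cC)$ is torsion-free and trivial on the quantum line, that $\dim\cH^1(\cC)\leq1$, and that the other cohomology sheaves vanish. Then $\cC$ is quasi-isomorphic to a nondegenerate linear datum. If near $\ell_\infty$ it is a bundle trivial on $\ell_\infty$, the datum can be put in the form (\ref{normal}).
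\end{lemma}
\begin{proof}
By Beilinson's theorem \cite{Be}, $\cC$ is represented by a complex of sums of $\cO(-1)$, $\cO$, $\cO(1)$, $\cO(2)$ whose differentials have no constant entries. The multiplicity space of $\cO(2)$ in degree $k$ is $H^k(\cC(-2))=0$. So the term of degree $k$ is
$$ U_k\otimes\cO(-1)\ \oplus\ W_k\otimes\cO\ \oplus\ V_k\otimes\cO(1), $$
with $U_k=H^{k+3}(\cC(-3))$ and $V_k=H^k(\cC(-1))$. By (\ref{vanish}), $U_k=0$ for $k\geq0$ and $V_k=0$ for $k\leq0$. On the other hand $H_q^*(\cC(-1))=0$, so the connecting maps $U_k\otimes K\to V_{k+2}\otimes K$ are bijective. Thus only $U_{-1}$ and $V_1$ survive, and they have the same dimension. For $k\neq0$, the sheaf $W_k\otimes\cO$ is then a summand of the torsion sheaf $\cH^k(\cC)$, so $W_k=0$. Nondegeneracy follows from Proposition \ref{formula}.

The last claim is the usual normalization. On $\ell_\infty$ write $\alpha=-w_1a_1-w_2a_2$ and $\beta=w_1b_1+w_2b_2$. Then $b_1a_1=b_2a_2=0$, and $b_2a_1=-b_1a_2$ is invertible by triviality; we may take it to be the identity. So $\tilde W=\im a_1\oplus\im a_2\oplus W$, where $W=\ker b_1\cap\ker b_2$. The terms of $\beta\alpha=0$ which are bilinear in $z$ and $w$ now force the shape (\ref{normal}).
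\end{proof}

\begin{lemma} \label{cut}
Let $\cA$ be a complex whose only cohomology sheaves are a reflexive sheaf $\cH^0$ with $H^3(\cH^0(-2))=0$ and a sheaf $\cH^1$ of finite length. Let $l$ be large, and let $\Gamma$ be a smooth complete intersection of two surfaces of degree $l$, near which $\cA$ is a vector bundle. Then there are a vector bundle $\cG$ on $\Gamma$ with $H^1(\cG(-2))=0$ and a morphism $\kappa:\cG[-2]\to\cA$ which induces a bijection $H^0(\cG(-2))\to H^2(\cA(-2))$.
\end{lemma}
\begin{proof}
Begin with $\cG=\cH^0(2l)|_\Gamma$. The Koszul sequence
$$ 0\to\cH^0\to\cH^0(l)^{\oplus2}\to\cH^0(2l)\to\cG\to0 $$
defines $\kappa:\cG[-2]\to\cH^0\to\cA$. By Serre vanishing, $H^1(\cG(-2))=H^3(\cH^0(-2))=0$, and $H^0(\cG(-2))$ maps onto $H^2(\cH^0(-2))$, hence onto $H^2(\cA(-2))$.

If a section $s\neq0$ lies in the kernel, choose a surjection from $\cG$ to the structure sheaf of a point which does not kill $s$, and replace $\cG$ by its kernel. The new $H^0$ is a hyperplane complementary to $s$, and $H^1$ is still zero. After finitely many steps the map is bijective.
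\end{proof}

We can now prove the statement which gives this paper its title.

\begin{theorem} \label{complete}
A connection underlies a quantum instanton if and only if it is gauge equivalent to (\ref{Pd}) for some nondegenerate linear datum. It underlies a framed quantum instanton if and only if the datum can be chosen to be a solution of the complex ADHM equations.

The map from $GL(V)$-orbits of stable solutions to framed quantum instantons is injective. Its image consists of the instantons whose sheaves satisfy $H^1(\cE(-2))=H^2(\cE(-2))=0$.
\end{theorem}
\begin{proof}
The ``if'' parts follow from Proposition \ref{formula}. The last two assertions follow from Theorem \ref{ward} and the result of \cite{FJ2} quoted above.

Given a quantum instanton, we may assume by Theorem \ref{ward} that its sheaf $\cE$ is reflexive, hence locally free outside a finite set. By (\ref{vanish}) and Serre duality, Lemma \ref{cut} applies both to $\cE$ and to $R\mathcal{H}om(\cE,\cO)$. Apply it with general curves $\Gamma$ and $\Gamma'$, which miss each other and $\ell_\infty$, and dualize the second morphism. We obtain
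$$ \cG[-2]\stackrel{\kappa}{\longrightarrow}\cE\stackrel{\kappa'}{\longrightarrow}\cG', $$
where $\cG'$ is a vector bundle on $\Gamma'$. By Serre duality, $H^0(\cG'(-2))=0$, and $\kappa'$ induces a bijection $H^1(\cE(-2))\to H^1(\cG'(-2))$.

Let $\cK$ be the cone of $\kappa$. The only cohomology of $\cK(-2)$ is $H^1(\cE(-2))$. As the curves are disjoint, $\kappa'$ extends uniquely to $\cK$, and we define $\cC$ by the triangle
\begin{equation} \label{cone}
\cC\to\cK\to\cG' .
\end{equation}
Then $H^*(\cC(-2))=0$. Furthermore $\cH^0(\cC)=\ker\kappa'$ has double dual $\cE$, the sheaf $\cH^1(\cC)$ is supported on $\Gamma\cup\Gamma'$, there are no other cohomology sheaves, and $\cC\simeq\cE$ near $\ell_\infty$. Lemma \ref{beil} provides a datum, of the form (\ref{normal}) in the framed case. By Proposition \ref{formula} and Theorem \ref{ward}, its connection is gauge equivalent to the given one.
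\end{proof}

Unstable data cannot be avoided. Take a null correlation bundle which is trivial on $\ell_\infty$, and pull it back by the map which squares the coordinates. The result is a framed bundle $\cE\simeq\cE^*$ with $H^1(\cE(-2))\neq0$, hence with $H^2(\cE(-2))\neq0$. The latter property passes to every torsion-free sheaf with double dual $\cE$, so no stable solution gives this connection.

\subsection{Real structure} \label{realsec}

Now let $q>0$, $q\neq1$. The involution of \cite{FJ1} is given by $x_{11}^\dagger=x_{22}$ and $x_{12}^\dagger=-x_{21}$, and it extends to $K$. On $S$ we put $z_1^\dagger=z_2$, $z_2^\dagger=-z_1$, $w_1^\dagger=w_2$, $w_2^\dagger=-w_1$. This defines the usual antiholomorphic involution $\sigma$ of $\p^3$, which has no fixed points.

The involution does not extend to 1-forms compatibly with $d$, since it reverses the relations $dx_{rr}\,x_{rr}=t^{-1}x_{rr}\,dx_{rr}$; this difficulty is well known \cite{Fi}. We therefore impose reality on the covariant coordinates. For a quantum instanton, Lemma \ref{line} gives $E_\cf=\cpx[z]\otimes E$. So there are unique $\bx_{rs}\in{\rm End}_K(E)$ with
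$$ w_se=z_1\,\bx_{1s}(e)+z_2\,\bx_{2s}(e). $$
They determine the bimodule $E_\cf$, and thus the connection. For the trivial connection they are the $x_{rs}$.

\begin{definition}
A {\em Hermitian structure} on a quantum instanton is a nondegenerate Hermitian form $h:E\times E\to K$ for which the adjoints of $\bx_{11}$ and $\bx_{12}$ are $\bx_{22}$ and $-\bx_{21}$. It is {\em unitary} if each $h(e,e)$ is a sum of elements $g^\dagger g$ with $g\in K$.
\end{definition}

Let $V$ and $W$ carry nondegenerate Hermitian forms. A {\em real datum} is a solution of
$$ [B_1,B_2]+ij=0,\qquad [B_1,B_1^\dagger]+[B_2,B_2^\dagger]+ii^\dagger-j^\dagger j=0 . $$
It is the same thing as a datum (\ref{normal}) with $\beta=-\alpha^\dagger$, by way of
$$ \bigl(B_1(z),B_2(z),i(z),j(z)\bigr)=z_1(B_2^\dagger,-B_1^\dagger,j^\dagger,-i^\dagger)+z_2(B_1,B_2,i,j). $$

\begin{theorem} \label{real}
\begin{enumerate}
\item A real datum defines a framed quantum instanton with a Hermitian structure, which is unitary if $V$ and $W$ are positive definite. This map is injective on the classical moduli space $\mathcal{M}^{\rm reg}(n,c)$ of regular ADHM data.
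\item The connection of every unitary framed quantum instanton is isometrically gauge equivalent to that of a real datum with $W$ positive definite and $V$ nondegenerate.
\item There are unitary framed quantum instantons whose connections come from no real datum with $V$ and $W$ positive definite.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the first claim]
We have $\cD\cD^\dagger={\rm diag}(\xi,\xi)$. So the form on $\tilde W\otimes K$ restricts to a nondegenerate form $h$ on $E$, and $E^\perp=\im\alpha_1+\im\alpha_2$. In $\tilde W\otimes\cf$, the elements $w_se=\sum z_rx_{rs}e$ and $\sum z_r\bx_{rs}(e)$ differ by an element of $\im\alpha$. Hence $x_{rs}e-\bx_{rs}(e)\in E^\perp$, and the $\bx_{rs}$ have the required adjoints. If $\tilde W$ is positive definite, then $h(e,e)$ is a sum of squares.

Regular real data give stable complex data \cite{FJ2}. If $g\in GL(V)$ relates the complex data of two of them, then so does $(g^\dagger)^{-1}$. Stable data have trivial stabilizer, so $g$ is unitary. Injectivity now follows from Theorem \ref{complete}.
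\end{proof}

\begin{proof}[Proof of the second claim]
We first transfer $h$ to the sheaf $\cE=\widetilde M$. As an $(S,K)$-bimodule, $\cf$ is the polynomial ring $K[z]$ in two central variables $z_1,z_2$, whose product we denote by $\circ$. This ring contains $S$ through (\ref{inc}), and $\dagger$ extends to an anti-automorphism of it. Likewise $E_\cf=E\otimes_KK[z]$. An element $m$ is horizontal if and only if $sm=m\circ s$ for all $s\in S$, since both conditions say that $1\mapsto m$ extends to an $(S,K)$-linear map $\cf\to E_\cf$.

Extend $h$ sesquilinearly to a form on $E_\cf$ with values in $K[z]$. The condition on the $\bx_{rs}$ becomes $h(sf,f')=h(f,s^\dagger f')$. For $m,m'\in M$ we get
$$ s^\dagger h(m,m')=h(sm,m')=h(m,s^\dagger m')=h(m,m')\circ s^\dagger . $$
So $h(m,m')$ is horizontal, and in large degrees it lies in $S$ by Proposition \ref{descent}. Write $\cA^\dagger=\sigma^*\overline{R\mathcal{H}om(\cA,\cO)}$ for any complex $\cA$. We have obtained a self-adjoint morphism $\psi:\cE\to\cH^0(\cE^\dagger)$. It is injective, because $h$ is nondegenerate and $M$ spans. Both sheaves are reflexive with the same rank and $c_1=0$, so $\psi$ is an isomorphism.

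Next we make the proof of Theorem \ref{complete} self-adjoint. Let $\Sigma$ be a closed set disjoint from $\sigma\Sigma$, such that $\cE$ is locally free on $U=\p^3\setminus(\Sigma\cup\sigma\Sigma)$. Let $\cK$ be a complex identified with $\cE$ on $U$. By Mayer--Vietoris, objects and morphisms of the derived category can be glued along a cover by two open sets. Glue $\cK$ outside $\sigma\Sigma$ to $\cK^\dagger$ outside $\Sigma$ by means of $\psi$, and call the result $\cK^\sharp$. Its adjoint is glued from the same two pieces by $\psi^\dagger=\psi$. So $\psi|_U$ extends to an isomorphism $\cK^\sharp\simeq(\cK^\sharp)^\dagger$.

Let $\Sigma_0$ contain one point from each $\sigma$-orbit of singular points of $\cE$, and form $\cA=\cE^\sharp$ with $\Sigma=\Sigma_0$. Then $\cH^0(\cA)=\cE$, and $\cH^1(\cA)$ has finite length. Apply Lemma \ref{cut} to $\cA$ with a curve $\Gamma$ which misses $\sigma\Gamma$ and $\ell_\infty$. This is possible because $\Gamma\cap\sigma\Gamma=\emptyset$ is an open condition in the classical topology, and it holds for $z_1^l=w_1^l=0$. Let $\cK$ be the cone of $\kappa:\cG[-2]\to\cA$, put $\kappa'=\kappa^\dagger$ using $\cA\simeq\cA^\dagger$, and define $\cC$ by (\ref{cone}). As before, $\cC$ is a linear datum giving our connection. It is also $\cK^\sharp$ for $\Sigma=\Sigma_0\cup\Gamma$, so $\psi$ extends to an isomorphism $\varphi:\cC\to\cC^\dagger$.

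There are no higher extensions among $\cO(-1),\cO,\cO(1)$, so $\varphi$ is an isomorphism of complexes. Replacing it by $\mu\varphi+\bar\mu\varphi^\dagger$, for a general $\mu$ with real part $1/2$, we may assume that it is self-adjoint. Its middle component is then a nondegenerate Hermitian form on $\tilde W$, for which we may take $\beta=-\alpha^\dagger$. This form induces $\psi$, hence it induces $h$. In the notation of Lemma \ref{beil}, we have $a_1^\dagger a_2=0$, and $a_1^\dagger a_1=a_2^\dagger a_2$ is a nondegenerate Hermitian form on $V$. So the decomposition $\tilde W=V\oplus V\oplus W$ is orthogonal, and the datum is real.

It remains to see that $W$ is positive definite. Suppose that $\omega\in W$ has square $-1$, and let $e$ be its orthogonal projection to $E$. Then $1+h(e,e)=-(\cD\omega)^\dagger\xi^{-1}\cD\omega$ has negative weight. But the terms of top weight cannot cancel in a sum of squares. Indeed, after clearing denominators, this is the fact that $\sum f_k^\dagger f_k=0$ in $\MI$ only if all $f_k=0$, which follows from the positivity of the Haar functional \cite[\S3.2]{FJ1}. So $1+h(e,e)$ has weight $\geq0$, a contradiction.
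\end{proof}

\begin{proof}[Proof of the third claim]
Let $V=\cpx$ be negative definite and $W=\cpx^2$ positive definite. Take $B_1=1$, $B_2=0$, $i=(\rho,0)$ and $j=(0,\rho)^{\rm t}$, where $0<\rho^2<1-\min(t,t^{-1})$. This is a real datum. We have $\cD=(Z,\ \rho J)$, where $J$ is a constant unitary matrix and
$$ Z=\begin{pmatrix}1+x_{12}&-x_{11}\\x_{22}&1-x_{21}\end{pmatrix},\qquad
ZZ^*=\Delta+1-x_{21}-x_{21}^\dagger=\xi+\rho^2 . $$
Here $*$ denotes the ordinary conjugate transpose. The elements of $E$ are $e=(Z^*v,\,-\rho^{-1}J^{-1}ZZ^*v)$ with $v\in K^2$, and $h(e,e)=v^*(\xi+\rho^{-2}\xi^2)v$. By (\ref{xrel}),
\begin{align*}
\xi+\rho^2&=x_{22}x_{22}^\dagger+t\,(x_{21}-t^{-1})^\dagger(x_{21}-t^{-1})+1-t^{-1}\\
&=x_{22}^\dagger x_{22}+t^{-1}(x_{21}-t)(x_{21}-t)^\dagger+1-t .
\end{align*}
One of these two lines shows that $\xi$ is a sum of squares, so the instanton is unitary.

Since $i(z)$ and $j(z)$ do not vanish for $z\neq0$, its sheaf is locally free. It is nontrivial on the real lines where the commutative $\xi=|x_{21}-1|^2+|x_{22}|^2-\rho^2$ vanishes, and these form a 3-sphere. For a positive definite datum, the commutative $\xi=\alpha_2^\dagger\alpha_2$ degenerates only where $(x_{21},x_{22})$ is a joint eigenvalue of $B_1$ and $B_2$. The double dual of its sheaf is thus trivial on all but finitely many real lines. By Theorem \ref{ward}, the two connections are not gauge equivalent.
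\end{proof}

This example has no classical counterpart. At $q=1$ the function $\xi$ changes sign, whereas for $q\neq1$ the commutation relations keep it positive.

%---------------------------------------------------------------

\section{The limits of the correspondence} \label{limits}

\subsection{Instantons without poles}

We now justify the introduction of poles.

\begin{theorem} \label{nogo}
Every polynomial quantum instanton is isomorphic to the pair $(\MI)^n$, $(\MJ)^n$ with the connection $d$ and the identity gluing.
\end{theorem}
\begin{proof}
Let $\cE$ be its sheaf, and put $F=E^\I\FI=\bigoplus E^\I z_1^kz_2^l$. Define $T:E^\I\to E^\I$ by $z_2e\equiv T(e)z_2$ modulo $z_1F$. On $F/z_1F=\bigoplus E^\I z_2^l$, left multiplication by $z_2$ is given by $T$ in every degree. Since $F$ is finitely generated over $\cpx[z]\otimes\MI$, by the proof of Proposition \ref{descent}, the map $T$ is onto. Hence $F=\cpx[z]E^\I$, which equals $\cpx[z]\otimes E^\I$ by Lemma \ref{line}.

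Now specialize at the characters $X\mapsto a\cdot{\rm Id}$, $a\in\cpx$. The fibers of $E^\I$ there have dimension $n$. Indeed, an idempotent defining $E^\I$ has rank independent of $a$, and at $a=0$ the rank inequality in the proof of Lemma \ref{line} applies both to it and to its complement. Since $F\approx N\otimes_S\FI$, where $\cE=\widetilde N$, we conclude that $\cE$ restricts to $\cO^n$ on each line $w=az$. The second patch gives the same for $\ell_\infty$.

These lines form a ruling of a smooth quadric. So $\cE$ is locally free along the quadric, hence outside a finite set, and its restriction to the quadric is pulled back from $\p^1$. Therefore $c_2(\cE)=0$. On a general plane through $\ell_\infty$ we get a framed bundle with $c_2=0$, which is trivial by the ADHM description of such bundles \cite[Theorem 2.1]{N}. Thus $H^1(\cE^{**}(k-1))\to H^1(\cE^{**}(k))$ is onto for all $k$. These groups vanish for $k\ll0$, hence always. The trivialization on the plane therefore lifts to a map $\cO^n\to\cE^{**}$, which is an isomorphism outside a finite set and so everywhere.

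So the connection is trivial, $E^\I\subset(\MI)^n$, and $\cO^n/\cE$ has finite support. Some nonzero form in $z_1,z_2$ kills this quotient. It then kills $\cpx[z]\otimes\bigl((\MI)^n/E^\I\bigr)$ in large degrees, so $E^\I=(\MI)^n$. In the same way $E^\J=(\MJ)^n$.
\end{proof}

\subsection{Unconfined poles}

Confinement cannot be replaced by the absence of real poles. Let $g$ be a rational function with $g(0)=g(\infty)=1$ and no poles on $[0,\infty]$. On $E=K$ take the connection form
$$ \frac{g(\Delta)-1}{(t^{-1}-1)\Delta}\,d\Delta . $$
On both patches its coefficient is regular for nonnegative values of the determinant. The left actions of Proposition \ref{dict} are given by $g(\Delta)z_2$ and $g(\Delta)w_2$. These commute by (\ref{comm}), so the connection is anti-self-dual.

Suppose that it comes from a linear datum. A reflexive sheaf of rank one with $c_1=0$ is $\cO$, so there is $u\in K^*$ with $uz_2u^{-1}=g(\Delta)z_2$ and $uw_2u^{-1}=g(\Delta)w_2$. Comparing the coefficients of $z_1$ and $w_1$, we see that $u$ commutes with $x_{11}$, $x_{22}$ and $\Delta$. Let $K_0$ be the skew field generated by $\Delta$, $x_{22}$ and $x_{12}x_{21}$. It is the fraction field of a quantum plane over $\cpx(\Delta)$, and its center is $\cpx(\Delta)$. Expanding $u$ as a Laurent series in $x_{21}$ over $K_0$ gives $u\in K_0$, and then $u\in\cpx(\Delta)$. So $g(\Delta)=u(\Delta)/u(t^{-1}\Delta)$. This is impossible whenever some zero of $g$ has no pole of $g$ in its $t^{\mathbb Z}$-orbit.

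\subsection{Roots of unity} \label{roots}

The value $t=1$ is the classical one, and at $t=-1$ the projectors defining anti-self-duality do not exist. At every other root of unity, Propositions \ref{inner} and \ref{dict} and the construction (\ref{Pd}) remain valid, but completeness is lost.

\begin{proposition}
If $t$ has finite order $\nu\geq3$, there is a framed polynomial quantum instanton of rank two whose connection is not of the form (\ref{Pd}).
\end{proposition}
\begin{proof}
The $t$-binomial theorem and (\ref{lax}) give
$$ (t-1)^\nu L_1^\nu f=(w_2^\nu f-fw_2^\nu)\Delta^{-\nu}. $$
For the trivial connection $L_1^\nu$ kills the $x_{rs}$, so $w_2^\nu$ is central in $\cf$. For a connection (\ref{Pd}), the left action of $S$ is induced by left multiplication on $\tilde W\otimes\cf$. Hence $L_1^\nu=0$ for all such connections.

Now consider the flat connection $\nabla e_1=0$, $\nabla e_2=e_1\,x_{21}^{\nu-1}dx_{21}$. The element $\Delta^\nu$ is central in $\cf$, so it is closed. For large $k$, the connection is therefore polynomial over $\MJ$ in the basis $e_1,\ e_2\Delta^{-k\nu}$, and we have a consistent pair of free modules. By (\ref{leib}), $L_1^\nu e_2$ is a nonzero multiple of $z_1^\nu e_1$.
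\end{proof}

Thus the range of $q$ in Theorems \ref{complete} and \ref{nogo} cannot be enlarged to any of these roots of unity. This confirms the expectation of \cite[\S4.2]{FJ1} that the ADHM data must be modified there.

\end{document}
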